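\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\order}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\begin{frontmatter}

\title{Nonplanar Massless Propagators to All Orders in $\eps$ using Nested Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonplanar three-loop massless propagator is evaluated in arbitrary dimension as a nested sum whose $\eps$-expansion produces only ordinary harmonic sums. This gives a closed formula for every expansion coefficient. It also proves that, after removal of a factor $(1-2\eps)^2$, the coefficient of $\eps^n$ is an integer linear combination of multiple zeta values of weight $n+5$. Both results are extended to infinite families of nonplanar diagrams with any number of loops and arbitrary indices on the lines at one external vertex. The method combines the Gegenbauer polynomial technique with a first-order recursion for the angular sums.
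\end{abstract}

\end{frontmatter}

\section{Introduction}

Precise predictions for inclusive quantities in QCD, such as the hadronic ratio $R(s)$, are built from massless propagator integrals. So are most renormalization group functions. Integration by parts \cite{CT} reduces these integrals to a few master integrals. The reduction and the insertion into larger diagrams both produce poles in $\eps=(4-D)/2$, so the master integrals are needed far beyond their finite parts.

At three loops all master integrals but one are given by Gamma functions and the two-loop two-point function, whose expansion is known to all orders \cite{BW}. The exception is the nonplanar diagram $N$. It consists of a square in which two opposite corners are joined to one external vertex and the other two corners to the other.

We use the measure $d^Dp/\pi^{D/2}$ for each loop, set the external momentum to $k^2=1$, and define
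\begin{equation}
G=\frac{\Gamma(1+\eps)\,\Gamma^2(1-\eps)}{\Gamma(2-2\eps)},\qquad \tilde N=\frac{N}{G^3}.
\end{equation}
The expansion begins
\begin{equation}\label{known}
\frac{\tilde N}{(1-2\eps)^2}=20\zeta_5+(68\zeta_3^2+50\zeta_6)\,\eps+(204\zeta_3\zeta_4+450\zeta_7)\,\eps^2+\order(\eps^3).
\end{equation}
The $\eps^1$ term is due to Kazakov \cite{Kazakov}. Bekavac \cite{Bekavac} wrote $N$ as a triple sum by the Gegenbauer polynomial technique \cite{CKT}. Harmonic sums with double argument prevented its analytical evaluation at order $\eps^2$, and he obtained that coefficient numerically and by integer relation detection. An analytical derivation is given in Ref.~\cite{BC}.

Two methods have since gone further. Dimensional recurrence relations \cite{Lee} give $N$ as a multiple sum that is exact in $D$ \cite{LSS10}. Its expansion coefficients have been computed numerically and fitted to multiple zeta values (MZVs)
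\begin{equation}
\zeta(k_1,\dots,k_d)=\sum_{n_1>\dots>n_d\ge1}\frac1{n_1^{k_1}\cdots n_d^{k_d}},\qquad k_1\ge2,
\end{equation}
up to weight $k_1+\dots+k_d=12$ in Ref.~\cite{LSS11}, and recently up to weight 16 in Ref.~\cite{VKKL}. Parametric integration \cite{Brown} allowed Panzer \cite{Panzer} to compute the expansion analytically through $\eps^4$. He also proved that all coefficients are rational combinations of MZVs and alternating Euler sums.

In all these results the coefficient of $\eps^n$ in Eq.~(\ref{known}) has weight exactly $n+5$. We know of no proof of this pattern, and of no formula for the general coefficient in terms of MZVs. The aim of this paper is to give both, and not only at three loops.

Let $\Phi_{m_1m_2}$ be the following diagram with $L=m_1+m_2-1$ loops, where $m_1,m_2\ge2$. Two vertices of a ring divide it into arcs of $m_1$ and $m_2$ lines. These two vertices are joined to one external vertex. The other $L-1$ ring vertices are joined to the other external vertex by lines of index $1+\nu_1,\dots,1+\nu_{L-1}$. All remaining lines have index 1. These diagrams are nonplanar, and $N$ is $\Phi_{22}$ at $\nu=0$. We shall prove
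\begin{equation}\label{main}
\frac{\Phi_{m_1m_2}}{G^L\,(1-2\eps)^{L-1}}=\sum_{\mathbf k}\zeta(\mathbf k)\,P_{\mathbf k}(\eps,\nu_1,\dots,\nu_{L-1}).
\end{equation}
Here the $P_{\mathbf k}$ are explicit polynomials with integer coefficients, homogeneous of degree $k_1+\dots+k_d-(2L-1)$.

This rests on an exact evaluation of all diagrams that become theta-shaped when one external vertex is deleted. In four dimensions such diagrams were reduced to triple sums by Broadhurst and by Broadhurst and Kreimer \cite{Broadhurst,BK}; they can also be treated with graphical functions \cite{Schnetz}. For general $D$, Kotikov \cite{Kotikov} summed the Gegenbauer series of a class of two-loop diagrams. The new step here is the reduction of the triple sum to nested form before any expansion in $\eps$.

Section~\ref{gpxt} derives the triple sum and Section~\ref{sums} converts it to nested sums. Section~\ref{closed} gives the result for $N$. Equation~(\ref{main}) is proved in Section~\ref{expansion}, where the lowest orders are also compared with the literature.

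\section{The Gegenbauer Technique for Theta-Shaped Diagrams}\label{gpxt}

We write $D=2\lambda+2$, so that $\lambda=1-\eps$. As usual, the integration rules of Ref.~\cite{CKT}, collected in the appendix, are used for non-integer $D$ as well.

\subsection{Position Space}

Call the external vertices $0$ and $w$. We assume that deleting $0$ leaves two vertices $u,v$ connected by three paths of $m_1,m_2,m_3\ge2$ lines, all of index 1. These paths have
\[
h=m_1+m_2+m_3-3
\]
inner vertices. The lines ending at $0$, called spokes, have arbitrary indices. The vertex $w$ may be any vertex other than $0$.

Let $\Phi$ be the value of the diagram, $\eta_e$ the indices of its lines and $L$ its number of loops. Put
\begin{equation}
\omega=\sum_e\eta_e-\frac{LD}2,\qquad \kappa=\frac D2-\omega,\qquad \chi(\eta)=\frac{\Gamma(D/2-\eta)}{\Gamma(\eta)}.
\end{equation}
By Eq.~(\ref{fourier}), each line gives a factor $\chi(\eta_e)$ and a position-space propagator of index $D/2-\eta_e$. The integral over the $h+1$ vertices other than $0$ and $w$ has the form $C/(x_w^2)^\kappa$. Its Fourier transform gives one more factor $\chi(\kappa)$. It is therefore convenient to add an auxiliary spoke of index $\kappa$ from $0$ to $w$. Then
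\begin{equation}\label{PhiC}
\Phi=C\;\Gamma^{h+3}(\lambda)\prod_{\text{spokes}}\chi(\eta_e),
\end{equation}
where the auxiliary spoke is included in the product. Let $\alpha_y$ be the sum of $D/2-\eta_e$ over all spokes ending at the vertex $y$, again including the auxiliary one.

We substitute $x=e^s\hat x$, so that $d^Dx/\pi^{D/2}=2e^{Ds}\,ds\,d\hat x/\Gamma(\lambda+1)$. A line of the theta graph becomes
\begin{equation}\label{kernel}
\frac1{|x-x'|^{2\lambda}}=e^{-\lambda(s+s')}\sum_{l\ge0}C_l^\lambda(\hat x\cdot\hat x')\,e^{-(l+\lambda)|s-s'|}.
\end{equation}
Each vertex $y$ then carries a factor $e^{t_ys_y}$, with
\begin{equation}
t_y=2-\lambda-2\alpha_y\quad(y=u,v),\qquad t_y=2a_y,\ \ a_y=1-\alpha_y\quad(y\text{ inner}).
\end{equation}
The auxiliary spoke does not change the integrand, since $s_w=0$, and it makes $\sum_yt_y=0$. The integrand is thus invariant under a common shift of all $s_y$. We may fix $s_v=0$ instead of $s_w=0$, and average over $\hat x_w$.

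\subsection{Integration along a Path}

Consider one path of $m$ lines. Let its inner vertices, counted from $u$, have parameters $a_1,\dots,a_{m-1}$, and define
\begin{equation}
q_j=a_1+\dots+a_{j-1},\qquad \pi_j=\prod_{k\ne j}\frac1{q_j-q_k}\qquad(1\le j\le m).
\end{equation}
In particular $q_1=0$. For now the $q_j$ are assumed distinct.

By Eq.~(\ref{conv}) the angular integrations leave a single polynomial $C_l^\lambda(\hat x_u\cdot\hat x_v)$ and a factor $(\lambda/\bar l)^{m-1}$, where $\bar l=l+\lambda$. Let $\sigma_j$ be the decrease of $s$ along the $j$th line. The vertex factors combine to $\prod_je^{2q_j\sigma_j}$. The coefficient $F_l(\sigma)$ of $C_l^\lambda$ is therefore a convolution in $\sigma=s_u=\sum_j\sigma_j$, and its two-sided Laplace transform is
\begin{equation}\label{laplace}
\int_{-\infty}^\infty d\sigma\,e^{-\xi\sigma}F_l(\sigma)=\frac{(2\lambda)^{m-1}\;2\bar l}{\prod_j(\bar l+\xi-2q_j)\,\prod_k(\bar l-\xi+2q_k)}.
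\end{equation}
We take partial fractions of the two products separately:
\[
\prod_j\frac1{\bar l+\xi-2q_j}=\sum_j\frac{2^{1-m}\pi_j}{\bar l+\xi-2q_j},\qquad
\prod_k\frac1{\bar l-\xi+2q_k}=\sum_k\frac{(-2)^{1-m}\pi_k}{\bar l-\xi+2q_k}.
\]
In the term $(j,k)$ we write
\[
2\bar l=(\bar l+\xi-2q_j)+(\bar l-\xi+2q_k)+2(q_j-q_k).
\]
The first two parts drop out, because $\sum_j\pi_j=0$ for $m\ge2$. Inverting the transform gives
\begin{equation}\label{path}
F_l(\sigma)=\Bigl(-\frac\lambda2\Bigr)^{m-1}\sum_{j\ne k}\rho\;\frac{e^{\mu\sigma-(l+b)|\sigma|}}{l+b},
\end{equation}
where each ordered pair $(j,k)$ defines
\begin{equation}\label{rhob}
\rho=\pi_j\pi_k\,(q_j-q_k),\qquad b=\lambda-q_j+q_k,\qquad \mu=q_j+q_k.
\end{equation}
The convolution converges if all the $b$ are positive. For a path of two lines with $q_2=a$ there are two terms. They have $b=\lambda\pm a$, $\rho=\pm1/a$ and $\mu=a$.

\subsection{The Triple Sum}

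Choose one pair in each of the three paths, with data $(\rho_r,b_r,\mu_r)$, and put
\begin{equation}
c=t_u+\mu_1+\mu_2+\mu_3,\qquad x_r=l_r+b_r,\qquad X=x_1+x_2+x_3.
\end{equation}
For $X>|c|$ the last radial integral is
\begin{equation}\label{radial}
\int_{-\infty}^\infty d\sigma\,\frac{e^{c\sigma-X|\sigma|}}{x_1x_2x_3}
=\frac2{X^2-c^2}\left(\frac1{x_1x_2}+\frac1{x_1x_3}+\frac1{x_2x_3}\right).
\end{equation}
The last angular integral is Eq.~(\ref{triple}). It sets $l_r=g-i_r$ with $i_r\ge0$ and $i_1+i_2+i_3=g$. Hence $X=2g+b_1+b_2+b_3$ depends on $g$ alone.

Let $(a)_n$ be the Pochhammer symbol and $[a]_n=(a)_n/n!$. We define
\begin{equation}\label{Adef}
U_n=\frac{(1-2\eps)_n}{(1-\eps)_n},\qquad
A_g(b,b')=\sum_{i_1+i_2+i_3=g}\frac{[\lambda]_{i_1}[\lambda]_{i_2}[\lambda]_{i_3}}{(i_2+i_3+b)(i_1+i_3+b')}.
\end{equation}
Collecting Eqs.~(\ref{PhiC}), (\ref{path}), (\ref{radial}) and the factor $(2/\Gamma(\lambda+1))^{h+1}$ from the measure, we obtain
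\begin{multline}\label{theta}
\Phi=\frac{4\,(-1)^h\,\Gamma^2(\lambda)}{1-2\eps}\prod_{\text{spokes}}\chi(\eta_e)\;\sum_{\text{pairs}}\rho_1\rho_2\rho_3\\
\times\sum_{g=0}^\infty U_{g+1}\,\frac{A_g(b_1,b_2)+A_g(b_1,b_3)+A_g(b_2,b_3)}{(2g+b_1+b_2+b_3)^2-c^2}.
\end{multline}

This holds for real parameters if, for all choices of pairs,
\begin{equation}\label{domain}
\tfrac12<\lambda<\tfrac54,\qquad b_r>0,\qquad b_1+b_2+b_3>|c|.
\end{equation}
To justify the termwise integration, replace $|s-s'|$ by $|s-s'|+\delta$ in Eq.~(\ref{kernel}). The series then converges uniformly, and its sum increases to the propagator as $\delta\downarrow0$. After the angular integrations all terms are positive, so monotone convergence applies.

Each sum over $g$ converges separately. Indeed, with $\lambda_+=\max(\lambda-1,0)$ we have $U_g=\order(g^{\lambda_+})$ and $A_g=\order(g^{3\lambda_+}\ln^2g)$. Outside the region (\ref{domain}) the diagram is given by analytic continuation.

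\section{Reduction to Nested Sums}\label{sums}

Written out, Eq.~(\ref{theta}) is a triple sum with coupled denominators. We now show that $A_g$ obeys a recursion of first order in $g$. It involves the single sum
\begin{equation}
H_g(b)=\sum_{l=0}^g\frac{[2\lambda-1]_l\,[\lambda]_{g-l}}{l+b}.
\end{equation}
Both $A_g$ and $H_g$ are zero for $g<0$. We need only three elementary identities:
\begin{equation}\label{elem}
i\,[a]_i=(i-1+a)[a]_{i-1},\qquad [a]_i-[a]_{i-1}=[a-1]_i,\qquad \sum_i[a]_i[a']_{n-i}=[a+a']_n.
\end{equation}

\subsection{Contiguous Relations}

Denote by $\langle f\rangle_g$ the sum of $[\lambda]_{i_1}[\lambda]_{i_2}[\lambda]_{i_3}f$ over $i_1+i_2+i_3=g$. The first identity in (\ref{elem}) gives
\begin{equation}\label{shift}
\langle i_r\,f\rangle_g=\bigl\langle(i_r+\lambda)\,f|_{i_r\to i_r+1}\bigr\rangle_{g-1}.
\end{equation}
The other two show that
\[
B_g(b)=\Bigl\langle\frac1{i_2+i_3+b}\Bigr\rangle_g=\sum_{l=0}^g\frac{[2\lambda]_l[\lambda]_{g-l}}{l+b}
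\]
satisfies $B_g(b)-B_{g-1}(b+1)=H_g(b)$.

Now apply Eq.~(\ref{shift}) to $f=1/((i_2+i_3+b)(i_1+i_3+b'))$. For $r=1$ we use $i_1=g+b-(i_2+i_3+b)$ on the left and the corresponding identity on the right. This gives
\[
(g+b)A_g(b,b')-B_g(b')=(g+b-\eps)A_{g-1}(b,b'+1)-B_{g-1}(b'+1),
\]
that is,
\begin{equation}\label{c1}
(g+b)A_g(b,b')=(g+b-\eps)A_{g-1}(b,b'+1)+H_g(b').
\end{equation}
For $r=3$ we use $i_3=(i_2+i_3+b)+(i_1+i_3+b')-(g+b+b')$ and find in the same way
\begin{equation}\label{c2}
(g+b+b')A_g(b,b')=(g+b+b'+\eps)A_{g-1}(b+1,b'+1)+H_g(b)+H_g(b').
\end{equation}

\subsection{Recursions at Fixed Arguments}

Take Eqs.~(\ref{c1}) and (\ref{c2}) at the arguments $(b,b'-1)$ and eliminate $A_g(b,b'-1)$. The result is
\begin{multline*}
(g+b)(g+b+b'-\lambda)A_{g-1}(b+1,b')=(g+b-\eps)(g+b+b'-1)A_{g-1}(b,b')\\
+(b'-1)H_g(b'-1)-(g+b)H_g(b).
\end{multline*}
Since $A_g$ is symmetric in its arguments, Eq.~(\ref{c1}) also gives
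\[
(g+b')A_g(b,b')=(g+b'-\eps)A_{g-1}(b+1,b')+H_g(b).
\]
Eliminating $A_{g-1}(b+1,b')$ between these two equations, we arrive at
\begin{multline}\label{recA}
(g+b)(g+b')(g+b+b'-\lambda)\,A_g(b,b')\\
=(g+b-\eps)(g+b'-\eps)(g+b+b'-1)\,A_{g-1}(b,b')+J_g,
\end{multline}
with
\begin{equation}
J_g=(g+b)(b-1+2\eps)\,H_g(b)+(g+b'-\eps)(b'-1)\,H_g(b'-1).
\end{equation}
At $b'=1$ the product $(b'-1)H_g(b'-1)$ means its limit $[\lambda]_g$.

For $H_g$ we write $(g+b)/(l+b)=1+(g-l)/(l+b)$ and use (\ref{elem}):
\[
(g+b)H_g(b)=[3\lambda-1]_g+(g+b-\eps)H_{g-1}(b)-[3\lambda-1]_{g-1}.
\]
Hence
\begin{equation}\label{recH}
(g+b)H_g(b)=(g+b-\eps)H_{g-1}(b)+V_g,\qquad V_g=[1-3\eps]_g.
\end{equation}

The two recursions are solved by
\begin{align}
H_g(b)&=\frac{(b+\lambda)_g}{(b+1)_g}\sum_{k=0}^g\frac{(b+1)_k}{(b+\lambda)_k}\,\frac{V_k}{k+b},\label{solH}\\
A_g(b,b')&=\theta_g\sum_{k=0}^g\frac{J_k}{(k+b)(k+b')(k+b+b'-\lambda)\,\theta_k},\label{solA}
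\end{align}
where
\begin{equation}
\theta_g=\frac{(b+\lambda)_g\,(b'+\lambda)_g\,(b+b')_g}{(b+1)_g\,(b'+1)_g\,(b+b'+\eps)_g}.
\end{equation}
Parameter values at which these expressions are singular but $A_g$ is not are obtained as limits.

Equations~(\ref{theta}), (\ref{solH}) and (\ref{solA}) express every diagram of Section~\ref{gpxt} by nested sums of depth at most three, whatever its number of loops. Every Pochhammer symbol contains a single summation variable with coefficient one. Sums of this shape are the subject of algorithm A of Ref.~\cite{MUW}.

\section{Closed Result for the Nonplanar Topology}\label{closed}

For $N$ all three paths have two lines, so $h=3$. Two inner vertices carry ordinary spokes and have $a=\eps$. The third is $w$, with $\omega=2+3\eps$, $\kappa=-4\eps$ and $a=-1-3\eps$. Since $t_u=1+\eps$, we find $c=0$. Equation~(\ref{theta}) becomes
\begin{multline}\label{Nclosed}
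N=\frac{16\,\Gamma^4(1-\eps)\,\Gamma(1+3\eps)}{\eps\,(1-2\eps)\,\Gamma(1-4\eps)}
\sum_{g=0}^\infty\frac{(1-2\eps)_{g+1}}{(1-\eps)_{g+1}}\\
\times\sum_{b_1,b_2,b_3}\pm\,\frac{A_g(b_1,b_2)+A_g(b_1,b_3)+A_g(b_2,b_3)}{(2g+b_1+b_2+b_3)^2}.
\end{multline}
The inner sum has eight terms,
\[
b_1,b_2\in\{1,\ 1-2\eps\},\qquad b_3\in\{2+2\eps,\ -4\eps\},
\]
with a factor $-1$ for each $b_r$ that takes the second of its two values. The function $A_g$ is given by Eq.~(\ref{solA}).

The only doubled summation variable in Eq.~(\ref{Nclosed}) is in the last denominator. In all eight terms $b_1+b_2+b_3$ is an even integer plus an even multiple of $\eps$. The factor 2 can therefore be taken out, and no harmonic sums with double argument arise.

\section{Expansion to All Orders}\label{expansion}

\subsection{The Ring Diagrams}

The diagram $\Phi_{m_1m_2}$ is the case $m_3=2$ of Section~\ref{gpxt}, with $w$ the inner vertex of the third path. There are no spokes at $u$ and $v$, and $h=L$. The inner vertices of the first two paths have $a_i=\eps+\nu_i$. With
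\begin{equation}
\tau=\sum_{i=1}^{L-1}(\eps+\nu_i)
\end{equation}
we have $\omega=2+\eps+\tau$, $\kappa=-2\eps-\tau$ and $a_w=-1-\eps-\tau$. The third path contributes two terms, $b_3=2+\tau$ and $b_3=\kappa$. For them
\begin{equation}\label{rho3}
\rho_3\,\chi(\kappa)=\pm\,\kappa\,\frac{\Gamma(1+\eps+\tau)}{\Gamma(1+\kappa)},
\end{equation}
with the upper sign for $b_3=2+\tau$.

We write $(y,z)$ for the pair $(q_j,q_k)$ in the first path, and $(y',z')$ for that in the second. Then $b_r=1+\beta_r$ for $r=1,2$, and
\begin{equation}
\beta_1=z-y-\eps,\qquad \beta_2=z'-y'-\eps,\qquad c=y+z+y'+z'-\tau.
\end{equation}
The conditions (\ref{domain}) hold for all small real $\eps,\nu_i$ with $\kappa>0$. This is an open set, so the formulae below determine the whole expansion.

\subsection{Homogeneous Form of the Sums}

Define
\[
Y_n(\beta)=\beta H_n(\beta),\qquad \cA_n(\beta,\beta')=A_{n-1}(1+\beta,1+\beta').
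\]
The initial values are $U_0=V_0=Y_0=1$ and $\cA_0=0$. We first note that
\begin{equation}\label{Z}
(\beta+2\eps)H_{n-1}(1+\beta)=Y_n(\beta)-V_n.
\end{equation}
Indeed, both sides vanish at $n=0$. By Eq.~(\ref{recH}) both satisfy
\[
(n+\beta)Z_n=(n+\beta-\eps)Z_{n-1}+(\beta+2\eps)V_{n-1}.
\]
The recursions now read
\begin{gather}
(n-\eps)U_n=(n-2\eps)U_{n-1},\qquad nV_n=(n-3\eps)V_{n-1},\label{h1}\\
(n+\beta)Y_n(\beta)=(n+\beta-\eps)Y_{n-1}(\beta)+\beta V_n,\label{h2}
\end{gather}
\begin{multline}\label{h3}
(n+\beta)(n+\beta')(n+\beta+\beta'+\eps)\cA_n=(n+\beta-\eps)(n+\beta'-\eps)(n+\beta+\beta')\cA_{n-1}\\
+(n+\beta)\bigl(Y_n(\beta)-V_n\bigr)+(n+\beta'-\eps)Y_{n-1}(\beta').
\end{multline}
Every coefficient is homogeneous in $n$ and the small parameters.

The argument $b_3$ is close to $0$ or $2$ rather than to $1$. It is shifted by Eq.~(\ref{c1}) with $g=n-1$, taking $b'=\kappa$ and $b'=1+\tau$. With Eq.~(\ref{Z}) and $\tau+2\eps=-\kappa$ this gives
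\begin{align*}
\kappa A_{n-1}(1+\beta,\kappa)&=\frac{\kappa\,(n+\beta-\eps)\cA_{n-1}(\beta,\kappa)+Y_{n-1}(\kappa)}{n+\beta},\\
\kappa A_{n-2}(1+\beta,2+\tau)&=\frac{\kappa\,(n+\beta)\cA_n(\beta,\tau)+Y_n(\tau)-V_n}{n+\beta-\eps}.
\end{align*}

In Eq.~(\ref{theta}) we put $n=g+1$ for $b_3=\kappa$, and $n=g+2$ for $b_3=2+\tau$. In both cases $X^2-c^2$ factorizes, and its overall factor 4 cancels the 4 in front. The two sums over $g$, multiplied by $4\kappa$, become
\begin{multline}\label{Tm}
T^-=\sum_{n=1}^\infty\frac{U_n}{(n+\kappa+z+z')(n-2\eps-y-y')}\\
\times\Bigl\{\kappa\cA_n(\beta_1,\beta_2)+\sum_{r=1}^2\frac{\kappa(n+\beta_r-\eps)\cA_{n-1}(\beta_r,\kappa)+Y_{n-1}(\kappa)}{n+\beta_r}\Bigr\},
\end{multline}
\begin{multline}\label{Tp}
T^+=\sum_{n=1}^\infty\frac{U_{n-1}}{(n-\eps+z+z')(n-\eps+\tau-y-y')}\\
\times\Bigl\{\kappa\cA_{n-1}(\beta_1,\beta_2)+\sum_{r=1}^2\frac{\kappa(n+\beta_r)\cA_n(\beta_r,\tau)+Y_n(\tau)-V_n}{n+\beta_r-\eps}\Bigr\}.
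\end{multline}
The term $n=1$ of $T^+$ is zero, because $A_{-1}=0$.

Let $\cD$ denote the sum over the pairs of the first two paths with weights $\rho_1\rho_2$. Using Eq.~(\ref{rho3}) we obtain
\begin{equation}\label{ring}
\frac{\Phi_{m_1m_2}}{G^L(1-2\eps)^{L-1}}=(-1)^L\,R\;\cD\,(T^+-T^-),
\end{equation}
where
\begin{equation}
R=\frac{\Gamma^2(1-\eps)\,\Gamma(1+\eps+\tau)}{\Gamma(1+\kappa)}
\left[\frac{\Gamma(1-2\eps)}{\Gamma(1+\eps)\,\Gamma^2(1-\eps)}\right]^L\;\prod_{i=1}^{L-1}\frac{\Gamma(1-\eps-\nu_i)}{\Gamma(1+\nu_i)}.
\end{equation}

\subsection{The General Coefficient}

We expand the three ingredients $T^\pm$, $\cD$ and $R$ in turn.

\emph{The sums $T^\pm$.} Regard $\eps,\tau,y,z,y',z'$ as independent small parameters. Put $\beta_3=\kappa$ for $T^-$ and $\beta_3=\tau$ for $T^+$, and form the column vector
\[
f_n=U_n\bigl(V_n,\,Y_n(\beta_1),\,Y_n(\beta_2),\,Y_n(\beta_3),\,\cA_n(\beta_1,\beta_2),\,\cA_n(\beta_1,\beta_3),\,\cA_n(\beta_2,\beta_3)\bigr)^{\!\top}.
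\]
Its initial value is $f_0=(1,1,1,1,0,0,0)^\top$. Equations~(\ref{h1})--(\ref{h3}) define a triangular matrix $M(n)$, and Eqs.~(\ref{Tm}), (\ref{Tp}) define a row vector $\ell(n)$, such that
\begin{equation}\label{matrix}
f_n=\bigl(1+M(n)\bigr)f_{n-1},\qquad T^\pm=\sum_{n\ge1}\ell(n)\,f_{n-1}.
\end{equation}

Assign grade 0 to the first four components and grade 2 to the last three. The following properties are read off from those equations.
\begin{enumerate}
\item Every entry of $M$ and $\ell$ is a polynomial with integer coefficients, divided by a product of factors $n+(\text{integer linear form in the parameters})$.
\item An entry of $M$ in a row of grade $p$ and a column of grade $p'$ is homogeneous of degree $p'-p$ in $n$ and the parameters. An entry of $\ell$ in a column of grade $p'$ is homogeneous of degree $p'-3$.
\item For large $n$, $M(n)=\order(1/n)$ and $\ell(n)=\order(1/n^2)$.
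\end{enumerate}
We can therefore expand
\[
M(n)=\sum_{k\ge1}\frac{M_k}{n^k},\qquad \ell(n)=\sum_{k\ge2}\frac{\ell_k}{n^k}.
\]
The entries of $M_k$ and $\ell_k$ are homogeneous polynomials in the parameters with integer coefficients. Their degrees are $k+p'-p$ and $k+p'-3$, respectively. Multiplying out $f_{n-1}=(1+M(n-1))\cdots(1+M(1))f_0$ gives
\begin{equation}\label{MZV}
T^\pm=\sum_{d\ge1}\ \sum_{\substack{k_1\ge2\\k_2,\dots,k_d\ge1}}\zeta(k_1,\dots,k_d)\;\ell_{k_1}M_{k_2}\cdots M_{k_d}\,f_0 .
\end{equation}
The grades cancel along the product, and $f_0$ lies in grade 0. Hence the coefficient of an MZV of weight $W$ is a homogeneous polynomial of degree $W-3$ with integer coefficients.

The rearrangement is legitimate. Let all parameters be bounded by a small $\delta$, and replace every monomial by its absolute value. The entries of $M_1$ have degree one, so for some constant $K$ the series for $M(n)$ is bounded by $K\delta/n+K/n^2$. That for $\ell(n)$ is bounded by $K/n^2$. The whole sum is then dominated by a multiple of $\sum_nn^{K\delta-2}$. In particular $T^\pm$ is holomorphic at the origin.

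\emph{The operator $\cD$.} For a path of $m$ lines, $\sum_j\pi_j\,\varphi(q_j)$ is the divided difference of $\varphi$. It preserves holomorphy and maps $q^s$ to $\mathsf h_{s-m+1}$. Here $\mathsf h_i$ is the complete symmetric polynomial of degree $i$ in $q_1,\dots,q_m$, and $\mathsf h_i=0$ for $i<0$. By Eq.~(\ref{rhob}) the sum over the pairs of this path acts as
\begin{equation}\label{D}
y^sz^t\ \longmapsto\ \mathsf h_{s-m+2}\,\mathsf h_{t-m+1}-\mathsf h_{s-m+1}\,\mathsf h_{t-m+2}.
\end{equation}
This keeps the coefficients integer and lowers the degree by $2m-3$. It also removes the assumption that the $q_j$ are distinct.

The two paths together lower the degree by $2(m_1+m_2)-6=2L-4$. In $\cD(T^+-T^-)$, an MZV of weight $W$ is thus multiplied by a homogeneous integer polynomial in $\eps,\nu_i$ of degree $W-(2L-1)$.

\emph{The prefactor $R$.} After padding with factors $\Gamma(1)$, we have $R=\prod_i\Gamma(1+d_i)/\Gamma(1+c_i)$ with integer linear forms $c_i,d_i$. Inserting the values of $\tau$ and $\kappa$ shows that $\sum_ic_i=\sum_id_i$. The Weierstrass product then gives
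\begin{equation}\label{R}
R=\prod_{n\ge1}\prod_i\frac{n+c_i}{n+d_i}=\prod_{n\ge1}\Bigl(1+\sum_{k\ge2}\frac{r_k}{n^k}\Bigr)
=1+\sum_{d\ge1}\ \sum_{k_1,\dots,k_d\ge2}\zeta(k_1,\dots,k_d)\,r_{k_1}\cdots r_{k_d},
\end{equation}
where $r_k$ is a homogeneous integer polynomial of degree $k$.

Finally, a product of two MZVs is a sum of MZVs of the total weight, as one sees by ordering the summation variables \cite{Hoffman}. Inserting Eqs.~(\ref{MZV}), (\ref{D}) and (\ref{R}) into Eq.~(\ref{ring}) therefore proves Eq.~(\ref{main}) and determines all polynomials $P_{\mathbf k}$.

\subsection{Coefficients of the Lowest Orders}

As a check we evaluate $\Phi_{22}$ to first order in $\eps,\nu_1,\nu_2$. To this accuracy $R=1$, and $\cD=4\,\partial_{\beta_1}\partial_{\beta_2}$, taken at $\beta_1=\beta_2=-\eps$ with $c=0$.

Let $S_1(n)=\sum_{k\le n}1/k$ and $\bar S=S_1(n)+S_1(n-1)$. To first order in $\eps$ and $\kappa$ we have $T^--T^+=\sum_n(E_n+\kappa Q_n)$, where
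\begin{align*}
E_n&=\frac{1-\eps\bar S}{\bigl(n+\frac12(\beta_1+\beta_2+\kappa)\bigr)^2}\sum_{r=1}^2\frac1{n+\beta_r},\\
Q_n&=\frac{\Delta(\beta_1,\beta_2)-\Delta(\beta_1,0)-\Delta(\beta_2,0)+\bar S\sum_r(n+\beta_r)^{-1}}{\bigl(n+\frac12(\beta_1+\beta_2)\bigr)^2}.
\end{align*}
Here $\Delta=\cA_n-\cA_{n-1}$ at $\eps=0$. By Eq.~(\ref{h3}), omitting terms of second order in either argument,
\[
\Delta(\beta,\beta')=\frac1{n^2}+(\beta+\beta')\Bigl(\frac{S_1(n)}{n^2}-\frac2{n^3}\Bigr)+\beta\beta'\Bigl(\frac5{n^4}-\frac{4S_1(n)}{n^3}\Bigr).
\]
The mixed derivatives are
\[
\partial_{\beta_1}\partial_{\beta_2}E_n=\frac{5-5\eps\bar S}{n^5}+\frac{25\eps-9\kappa}{n^6},\qquad
\partial_{\beta_1}\partial_{\beta_2}Q_n=\frac{6S_1(n)}{n^5}-\frac3{2n^6}.
\]
Summing over $n$ gives
\begin{equation}
\frac{\Phi_{22}}{G^3(1-2\eps)^2}=20\zeta_5+\eps\,\bigl(80\zeta_6-40\zeta(5,1)\bigr)+\kappa\,\bigl(24\zeta(5,1)-18\zeta_6\bigr)+\dots
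\end{equation}
With $\kappa=-4\eps-\nu_1-\nu_2$ and Euler's relation $\zeta(5,1)=\frac34\zeta_6-\frac12\zeta_3^2$, this equals
\begin{equation}\label{first}
20\zeta_5+\eps\,(68\zeta_3^2+50\zeta_6)+12\,(\nu_1+\nu_2)\,\zeta_3^2+\dots
\end{equation}
It agrees with Eq.~(\ref{known}) and with the dependence on the indices found in Ref.~\cite{Panzer}.

The result also applies to four-loop master integrals. In the notation of Refs.~\cite{BC,LSS11}, $M_{5,2}$ and $M_{4,3}$ are $N$ times Gamma functions. The integral $M_{4,2}$ is $N$ with a one-loop insertion in a line at an external vertex. The insertion gives a factor $G/\eps$ and leaves spokes of indices $1$ and $\eps$. The auxiliary spoke then has index $1-5\eps$.

Equation~(\ref{theta}) does not distinguish the auxiliary spoke from the others. We may therefore exchange it with the spoke of index $\eps$, which gives
\begin{equation}
M_{4,2}=\frac G\eps\,\Phi_{22}\big|_{\nu_1=0,\ \nu_2=-5\eps}.
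\end{equation}
Equation~(\ref{first}) yields $M_{4,2}/G^4=(1-2\eps)^2\,(20\zeta_5/\eps+8\zeta_3^2+50\zeta_6+\dots)$, as in Ref.~\cite{LSS11}. Equation~(\ref{main}) shows that the uniform weight observed there continues to all orders.

\section{Conclusion}

The Gegenbauer triple sum for the nonplanar diagram can be expanded analytically to any order in $\eps$. Two steps make this possible. Integrating along whole paths leaves only two coupled denominators in each angular sum, and these sums obey the first-order recursion (\ref{recA}). Neither step depends on the length of the paths, so the number of loops is arbitrary.

The method requires the lines of the theta graph to have index one, and uniform weight has been proved only for the ring diagrams. The MZVs in Eq.~(\ref{main}) are not reduced to a basis; such a reduction may introduce denominators, as in the tables of Refs.~\cite{LSS11,Panzer}. The four-loop master integrals with eleven lines have a tetrahedral angular graph and are not covered.

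\section{Summary of the Results}

Every massless propagator diagram of the class defined in Section~\ref{gpxt} is given, exactly in $D$ and for arbitrary spoke indices, by the nested sums (\ref{theta}), (\ref{solH}) and (\ref{solA}). For the nonplanar three-loop diagram this is Eq.~(\ref{Nclosed}).

To all orders in $\eps$,
\[
\tilde N=(1-2\eps)^2\sum_{n\ge0}N_n\,\eps^n,
\]
where $N_n$ is an integer linear combination of multiple zeta values of weight $n+5$. It is given explicitly by Eqs.~(\ref{ring}), (\ref{MZV}), (\ref{D}) and (\ref{R}).

The same equations give the expansion of the $L$-loop diagram $\Phi_{m_1m_2}$ divided by $G^L(1-2\eps)^{L-1}$. Its Taylor coefficients of total degree $n$ in $\eps,\nu_1,\dots,\nu_{L-1}$ are integer linear combinations of multiple zeta values of weight $2L-1+n$.

\appendix
\section{Integration Rules}

The following formulae can be found in Ref.~\cite{CKT} and in the appendix and Section~2 of Ref.~\cite{Bekavac}. The Fourier transform of a line is
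\begin{equation}\label{fourier}
\frac1{(p^2)^\eta}=\chi(\eta)\int\frac{d^Dx}{\pi^{D/2}}\,\frac{e^{2ip\cdot x}}{(x^2)^{D/2-\eta}}.
\end{equation}
Equation~(\ref{kernel}) is the generating function $(1-2rt+r^2)^{-\lambda}=\sum_lC_l^\lambda(t)\,r^l$ of the Gegenbauer polynomials. With the angular measure normalized to one,
\begin{equation}\label{conv}
\int d\hat y\;C_l^\lambda(\hat x\cdot\hat y)\,C_{l'}^\lambda(\hat y\cdot\hat z)=\frac{\lambda\,\delta_{ll'}}{l+\lambda}\,C_l^\lambda(\hat x\cdot\hat z).
\end{equation}
Dougall's linearization formula (see also Section~6.8 of Ref.~\cite{AAR}) gives
\begin{equation}\label{triple}
\int d\hat y\,\prod_{r=1}^3C_{l_r}^\lambda(\hat x\cdot\hat y)=\frac{(2\lambda)_g}{(\lambda+1)_g}\,[\lambda]_{i_1}[\lambda]_{i_2}[\lambda]_{i_3},
\end{equation}
where $2g=l_1+l_2+l_3$ and $i_r=g-l_r$. The integral vanishes unless all $i_r$ are non-negative integers. In the notation of Eq.~(\ref{Adef}), $(2\lambda)_g/(\lambda+1)_g=\lambda\,U_{g+1}/(1-2\eps)$.

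\end{document}
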